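\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{ET}{Erd\H os's Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\cov}{Cov}

\begin{document}
\title[Consecutive convergents and a metric theorem of Erd\H os]{Consecutive convergents and\\ a metric theorem of Erd\H os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1970 Erd\H os determined which sets of integers contain infinitely many continued fraction denominators $q_n$ of almost every real number. We solve the corresponding problem for pairs of consecutive denominators. For arbitrary sets $A$ and $B$, almost every number has $q_n\in A$ and $q_{n+1}\in B$ infinitely often if and only if $\sum b^{-2}$ diverges, the sum being over coprime $a<b$ with $a\in A$ and $b\in B$. The number of solutions is given by an asymptotic formula with square root error. We prove such a formula for any number of consecutive denominators, losing only a power of $\log\log q_n$, and we extend Haynes's theorem on intermediate convergents to arbitrary bounded weights on the heights of a fraction and its Farey neighbours.
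\end{abstract}
\maketitle

\section{Definitions and Statement of Results}

Let $x=[0;a_1,a_2,\ldots]$ be an irrational number in $(0,1)$. The denominators of its principal convergents are given by
\[q_{-1}=0,\qquad q_0=1,\qquad q_{n+1}=a_{n+1}q_n+q_{n-1}.\]
Metric theorems about the partial quotients, such as Khinchin's theorem on the averages of $f(a_n)$ \cite[Theorem 35]{Kh}, rest on their weak dependence. The denominators are harder to study, since the pair $(q_n,q_{n+1})$ determines all of $a_1,\ldots,a_{n+1}$ up to the symmetry $x\mapsto1-x$. For a single denominator there is nevertheless a complete answer \cite{Er}.

\begin{ET}
Let $A\subseteq\N$. Almost every $x$ has $q_n\in A$ for infinitely many $n$ if and only if $\sum_{q\in A}\varphi(q)/q^2=\infty$.
\end{ET}

Our main result settles the problem for two consecutive denominators. Here and below, implied constants in almost everywhere statements may depend on $x$ and on the data of the theorem.

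\begin{theorem}\label{T1}
Let $A,B\subseteq\N$ be arbitrary, and put
\[\Psi(Q)=\sum_{\substack{a\in A,\ b\in B\\ a<b\le Q,\ (a,b)=1}}\frac{2}{b(a+b)}.\]
If $\Psi$ is bounded, then for almost every $x$ only finitely many $n$ satisfy $q_n\in A$ and $q_{n+1}\in B$. If $\Psi$ is unbounded, then for every $\epsilon>0$ and almost every $x$, as $Q\to\infty$,
\[\#\{n: q_n\in A,\ q_{n+1}\in B,\ q_{n+1}\le Q\}=\Psi(Q)+O\big(\Psi(Q)^{1/2}(\log\Psi(Q))^{3/2+\epsilon}\big).\]
\end{theorem}

Taking $A=\N$ recovers Erd\H os's Theorem. Here are two other cases.

\begin{corollary}\label{C1}
\textup{(i)} For almost every $x$, the number of $n$ such that $q_{n+1}\le Q$ and both $q_n$ and $q_{n+1}$ are sums of two squares has exact order $\log\log Q$.

\textup{(ii)} Let $B\subseteq\N\setminus\{1\}$. For almost every $x$, the number of $n$ such that $q_n$ is prime, $q_{n+1}\in B$ and $q_{n+1}\le Q$ is asymptotic to $2\log2\sum_{b\in B,\,b\le Q}1/(b\log b)$ if this sum is unbounded, and is bounded otherwise.
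\end{corollary}

Erd\H os's Theorem was extended by Vaaler \cite{Va}, and it led towards the proof of the Duffin--Schaeffer conjecture by Koukoulopoulos and Maynard \cite{KM}, which now has quantitative forms \cite{ABH,KMY}. These results restrict one denominator at a time. Consecutive denominators have been studied when the sets are residue classes, in work of Sz\"usz, Moeckel, Jager and Liardet, and Borda; see \cite{JL,Bo} and the references there. We know of no earlier theorem for two or more consecutive denominators in arbitrary sets.

We will deduce Theorem \ref{T1} from a more general statement.

\begin{theorem}\label{T2}
Let $r\ge1$ and let $f_0,\ldots,f_r:\N\times\N^r\to[0,1]$ be arbitrary. Put
\[M_Q(x)=\sum_{\substack{n\\ q_n\ge2,\ q_{n+r}\le Q}}\ \prod_{j=0}^rf_j\big(q_{n+j};a_{n+1},\ldots,a_{n+r}\big),\qquad \Psi(Q)=\int_0^1M_Q(x)\,dx.\]
There is a constant $C=C(r)$ such that for almost every $x$, as $Q\to\infty$,
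\[M_Q(x)=\Psi(Q)+O\big((\Psi(Q)+1)^{1/2}(\log\log Q)^{C}\big).\]
If $r=1$, the factor $(\log\log Q)^C$ may be replaced by $(\log(\Psi(Q)+2))^{3/2+\epsilon}$ for any $\epsilon>0$.
\end{theorem}

The mean $\Psi(Q)$ is an explicit finite sum; see \eqref{blocks}. If the $f_j$ ignore their first argument, we obtain Khinchin's theorem for bounded functions. If they are indicator functions of sets $A_j$, we find that almost every $x$ has $q_n\in A_0,\ldots,q_{n+r}\in A_r$ infinitely often, provided that $\Psi(Q)\ge(\log\log Q)^{2C+1}$ for arbitrarily large $Q$.

Our setting is the one used by Haynes \cite{Ha} and by Haynes and Vaaler \cite{HV}. For a rational $\beta\in(0,1)$ let $h(\beta)$ be its denominator, and let $\beta'<\beta<\beta''$ be consecutive in the Farey sequence of order $h(\beta)$. Let $\chi_\beta$ be the indicator function of $(\beta',\beta'')$. Then $\chi_\beta(x)=1$ exactly when $\beta$ is a principal or intermediate convergent to $x$ \cite{HV}. Haynes found the almost everywhere behaviour of $\sum c(\beta)\chi_\beta(x)$ when $c(\beta)$ depends only on the last partial quotient of $\beta$, and he pointed out that more general weights should be possible. We can allow arbitrary arithmetic factors.

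\begin{theorem}\label{T3}
Let $g\ge0$ satisfy $g(m)\ll m^{-1/2-\theta}$ for some $\theta>0$, and let $f_0,f_1,f_2:\N\to[0,1]$ be arbitrary. For $\beta=[0;a_1,\ldots,a_L]$ with $a_L\ge2$ put
\[c(\beta)=g(a_L)f_0(h(\beta'))f_1(h(\beta''))f_2(h(\beta)).\]
Then for every $\epsilon>0$ and almost every $x$, as $Q\to\infty$,
\[\sum_{h(\beta)\le Q}c(\beta)\chi_\beta(x)=\sum_{h(\beta)\le Q}\frac{c(\beta)}{h(\beta')h(\beta'')}+O\big((\log Q)^{1/2}(\log\log Q)^{3/2+\epsilon}\big).\]
\end{theorem}

All three theorems depend on a substitute for weak dependence. The map $\beta\mapsto v=(h(\beta'),h(\beta''))$ is a bijection onto the primitive vectors of $\N^2$. We write $I(v)=(\beta',\beta'')$, an interval of length $1/(v_1v_2)$. The gaps in the Farey sequence of order $X$ are the intervals $I(w)$ with $w$ in
\[\cW_X=\{w\in\N^2\text{ primitive}:\ \max(w_1,w_2)\le X<w_1+w_2\}.\]
We write $[Y]$ for the set of positive integers up to $Y$.

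\begin{theorem}\label{T4}
For each $m\ge1$ there is a constant $C$ with the following property. Let $X,Y\in\N$ and $D\ge2$ satisfy $\log(Y/X)\ge D^C$. Let $S$ be a function on $(0,1)$ with $|S|\le1$ and $\int S=0$ which is constant on each $I(w)$, $w\in\cW_X$. Let $\Phi(v)$ be the mean value of $S$ on $I(v)$ if $v$ is primitive, and let $\Phi(v)=0$ otherwise. Then
\[\Big|\sum_{v\in[Y]^2}\Phi(v)\prod_{j=1}^mf_j(\ell_j(v))\Big|\le e^{-D}Y^2\]
for all functions $f_j:\Z\to\mathbb C$ bounded by $1$ and all nonzero integer linear forms $\ell_j$ with coefficients at most $e^D$ in absolute value.
\end{theorem}

We prove Theorem \ref{T4} in Section \ref{S2}, using the inverse theorem of Leng, Sah and Sawhney \cite{LSS} and Leng's equidistribution theorem \cite{Le}. Our use of the Cauchy--Schwarz inequality is modelled on the Daboussi--K\'atai criterion, as applied to nilsequences by Frantzikinakis and Host \cite{FH}, with matrices in place of primes. The passage to dual functions is the device that Manners \cite{Ma} calls stashing.

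Theorem \ref{T4} does not exclude clustering of rare events at nearby scales, and this is the source of the factor $(\log\log Q)^C$. In Section \ref{S4} we exclude clustering when $r=1$. That argument uses the Szemer\'edi--Trotter theorem in the manner of Elekes \cite{El}, together with Selberg's eigenvalue bound and Sanders's form of Freiman's theorem.

One question remains open. Is the divergence of $\Psi$ alone sufficient when $r\ge2$? We use the fact that two consecutive denominators can be varied independently. Three are tied by a linear equation, and our argument does not extend to them.

\section{Proof of Theorem \ref{T4}}\label{S2}

Vectors are rows. Let $\cS$ be the set of matrices in $\SL_2(\Z)$ with non-negative entries. Let $\cS_R$ consist of those with entries at most $R$, so that $|\cS_R|\asymp R^2$. The mediant divides $I(v)$ into $I(v_1,v_1+v_2)$ and $I(v_1+v_2,v_2)$. Hence any two of our intervals are nested or disjoint, and $I(v)\subseteq I(w)$ if and only if $v=w\gamma$ for some $\gamma\in\cS$. This $\gamma$ is unique, and we call $w$ an \emph{ancestor} of $v$. A primitive $v$ with $v_1+v_2>Z\ge1$ has exactly one ancestor in $\cW_Z$. We will use two simple facts.
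\begin{enumerate}
\item[(F1)] A point lies in $O(1/\eta)$ intervals $I(v)$ with $v\in[\eta Y,Y]^2$. Indeed, each subdivision increases $v_1+v_2$ by at least $\min v$.
\item[(F2)] A primitive vector with largest entry $h$ is a row or a column of $O(R/h)$ matrices in $\cS_R$.
\end{enumerate}

\begin{lemma}\label{L1}
Let $w$ be primitive with $1/4\le w_1/w_2\le4$, let $Z\ge\max w$, and let $0<\delta,\eta\le1/2$. The intervals $I(u)\subseteq I(w)$ with $u\in\cW_Z$ and $\min u\le\delta Z$ have total length $O(\delta|I(w)|)$. The number of $v\in[\eta Y,Y]^2$ which have such an ancestor $u$ is $O(\delta\eta^{-1}Y^2|I(w)|)$.
\end{lemma}

\begin{proof}
The fractions in the closure of $I(w)$ have heights $h=iw_1+jw_2$, one for each coprime pair $i,j\ge0$. If $h\le\delta Z$, the two gaps next to such a fraction have length at most $2/(hZ)$ each. Summing over $i,j$ gives the first claim. The second follows from (F1), since $|I(v)|\ge Y^{-2}$.
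\end{proof}

Taking $w=(1,1)$ and $\eta=\sqrt\delta$ gives the following.
\begin{enumerate}
\item[(F3)] All but $O(\sqrt\delta\,Y^2+Z^2)$ primitive $v\in[Y]^2$ have an ancestor $u\in\cW_Z$ with $\min u>\delta Z$. For these, $v=u\gamma$ with $\gamma\in\cS_{Y/(\delta Z)}$.
\end{enumerate}

The next lemma is a routine use of Kloosterman sums. Rectangles always have sides parallel to the axes.

\begin{lemma}\label{L2}
Let $w\in\N^2$, let $R\ge\max(2,Y/\min w)$, and let $J\subseteq[0,Y]^2$ be a rectangle. For $\gamma_0\in\SL_2(\Z/q\Z)$ we have
\[\#\{\gamma\in\cS:\gamma\equiv\gamma_0\ (\mathrm{mod}\ q),\ w\gamma\in J\}=\kappa_q\frac{|J|}{w_1w_2}+O(qR^{2-1/32}),\]
where $\kappa_q=q^{-3}\prod_{p\nmid q}(1-p^{-2})$.
\end{lemma}

\begin{proof}
By inclusion and exclusion we may take $J=[0,y_1]\times[0,y_2]$. Write $\gamma=\left(\begin{smallmatrix}n&s\\t&u\end{smallmatrix}\right)$, and give the entries of an integer lift of $\gamma_0$ the subscript $0$. The entries of $\gamma$ are at most $R$, and $u=(1+st)/n$.

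Fix $n\equiv n_0\pmod q$. The pair $(s,t)$ must lie in the set $\Sigma_n$ of classes modulo $nq$ for which
\[(s,t)\equiv(s_0,t_0)\pmod q,\qquad 1+st\equiv nu_0\pmod{nq}.\]
Write $n=n_1n_2$, where $n_2$ is the largest divisor of $n$ prime to $q$. Modulo $n_2$ the condition is $st\equiv-1$. Modulo $n_1q$, on putting $s=s_0+qy$ and $t=t_0+qz$, it becomes
\[sz+t_0y\equiv(nu_0-1-s_0t_0)/q\pmod{n_1}.\]
This has exactly $n_1$ solutions, because $s$ is prime to $n_1$. Thus $|\Sigma_n|=n_1\varphi(n_2)$.

By Weil's bound, the normalized Fourier coefficient of $\Sigma_n$ at $(h_1,h_2)\ne0$ is $O(\gcd(h_1,h_2)^{1/2}n_2^{-1/2+\epsilon})$. The Erd\H os--Tur\'an--Koksma inequality shows that $\Sigma_n/(nq)$ has discrepancy $O(n_2^{-1/4})$ for rectangles. Approximating by unions of $\lceil n_2^{1/8}\rceil$ rectangles gives discrepancy $O(n_2^{-1/8})$ for regions under the graph of a decreasing function.

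The condition $w\gamma\in J$ confines $(s,t)$ to such a region $\Omega_n\subseteq[0,R]^2$, which meets $O(R^2/n^2)$ period squares. So the number of matrices with this $n$ is
\begin{equation}\label{pern}
\frac{\varphi(n_2)}{n_2}\frac{|\Omega_n|}{nq^2}+O\big(R^2n^{-1}n_2^{-1/8}\big).
\end{equation}
For $n\le\sqrt R$, the matrices and the main terms each contribute $O(R^{3/2+\epsilon})$ in total. This follows from the divisor bound and from $st\le nR$. For $n>\sqrt R$ the errors sum to
\[\ll R^{2-1/32}\sum_nn^{-17/16}n_1^{1/8}\ll qR^{2-1/32}.\]

To sum the main terms, note that $v=w\gamma$ has $v_1=nw_1+tw_2$ and $v_2=(sv_1+w_2)/n$. Hence
\[\frac{|\Omega_n|}n=\int_J\mathbf 1\Big[\frac{w_2}{v_2}\le n\le\frac{v_1}{w_1}\Big]\frac{dv}{w_2v_1}.\]
By M\"obius inversion, the sum of $\varphi(n_2)/n_2$ over $n\le y$ with $n\equiv n_0\pmod q$ is $q^2\kappa_qy+O(\log(y+2))$. The main terms in \eqref{pern} therefore add up to
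\[\kappa_q\int_J\max\Big(\frac1{w_1w_2}-\frac1{v_1v_2},0\Big)dv+O(R\log^2R)=\kappa_q\frac{|J|}{w_1w_2}+O(R\log^2R).\qedhere\]
\end{proof}

For the rest of this section $\Phi$ is as in Theorem \ref{T4}. Its basic property is that
\begin{equation}\label{inv}
\Phi(u\gamma)=\Phi(u)\qquad(\gamma\in\cS,\ u\in\N^2,\ u_1+u_2>X).
\end{equation}
A \emph{grid} of modulus $q$ is the set of points of $[Y]^2$ which lie in a given rectangle and in a given class modulo $q$.

\begin{lemma}\label{L3}
If $P$ is a grid of modulus $q$, then $\sum_{v\in P}\Phi(v)\ll q^2Y^2(X/Y)^{1/160}$.
\end{lemma}

\begin{proof}
Put $\delta=(X/Y)^{1/80}$, which we may assume is small, and put $R=Y/(\delta X)$. We may assume that the class of $P$ is primitive modulo $q$. Then each primitive $w$ is carried to this class by exactly $q$ elements of $\SL_2(\Z/q\Z)$.

By Lemma \ref{L2}, each $w\in\cW_X$ with $\min w>\delta X$ is an ancestor of $c_P|I(w)|+O(q^2R^{2-1/32})$ points of $P$. Here $c_P\ll Y^2$ does not depend on $w$. The sum of $\Phi(w)|I(w)|$ over these $w$ is $O(\delta)$, by Lemma \ref{L1} and $\int S=0$. So (F3) and \eqref{inv} bound our sum by $O(\sqrt\delta\,Y^2+X^2+q^2X^2R^{2-1/32})$, as required.
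\end{proof}

\begin{lemma}\label{L4}
Let $F$ be supported on $[Y]^2$, with $|F|\le1$ and $|\sum\Phi F|\ge\epsilon Y^2$, where $0<\epsilon\le1/2$. Put $\delta=c\epsilon^2$, where $c$ is a small absolute constant. Suppose that $R\ge\delta^{-2}$ and that $Z=Y/(\delta R)$ is at least $X$. Then there are $\gamma'\in\cS_R$ and $\gg\epsilon^{10}R^2$ matrices $\gamma\in\cS_R$ for which
\begin{equation}\label{CS}
\Big|\sum_{u\in[Z]^2}F(u\gamma)\overline{F(u\gamma')}\Big|\gg\epsilon^{10}Z^2.
\end{equation}
\end{lemma}

\begin{proof}
By (F3) and \eqref{inv},
\[\sum_{u\in[Z]^2}\Big|\sum_{\gamma\in\cS_R}F(u\gamma)\Big|\ge\epsilon Y^2/2.\]
By the Cauchy--Schwarz inequality, the left side of \eqref{CS} has mean value $\gg\epsilon^2\delta^4Z^2$ over $\gamma,\gamma'\in\cS_R$. It is always at most $Z^2$, and the lemma follows.
\end{proof}

We now need nilsequences $\psi(v)=F(g(v)\Gamma)$ on $\Z$ and $\Z^2$, for which we follow the terminology of \cite{Le}. Their degrees will be bounded in terms of $m$, and implied constants may depend on $m$. We say that $\psi$ has \emph{size} $D$ if $\dim G\le D$ and if the complexity of $G/\Gamma$ and the Lipschitz norm of $F$ are at most $e^D$. The letter $\cL$ denotes a quantity $\exp(D^{O(1)})$, not always the same one. By increasing $C$, we may assume that $D$ is large and that $Y/X$ exceeds each of the boundedly many quantities $\cL$ which occur.

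Let $G_{(s)}$ be the $s$th term of the lower central series. If $G$ has step $s$, then $F$ has \emph{vertical frequency} $\xi$ if $F(zy)=e^{2\pi i\xi(z)}F(y)$ for all $z\in G_{(s)}$. We quote the following results.
\begin{enumerate}
\item[(N1)] \cite[Theorem 1.2]{LSS}. Let $f$ be bounded by $1$ on an interval of $N$ integers, with Gowers $U^{k+1}$ norm at least $e^{-D}$. Then $|\sum f\psi|\ge N/\cL$ for some nilsequence $\psi$ of degree $k$ and size $D^{O(1)}$.

\item[(N2)] (The main theorem of \cite{Le}.) Let $\psi$ have step $s$, size $D$, and a nonzero vertical frequency $\xi$ of modulus at most $e^D$. Suppose that $|\sum_{v\in[N]^2}\psi(v)|\ge e^{-D}N^2$. Then either $N\le\cL$, or there are at most $\dim G$ horizontal characters $\eta_i$, of modulus at most $\cL$, such that $\|\eta_i\circ g\|_{C^\infty[N]^2}\le\cL$ and $\xi$ vanishes on $G'_{(s)}$, where $G'=\bigcap\ker\eta_i$.

\item[(N3)] \cite[Appendices A and B]{Le}. Let $\psi$ have size $D$. At the cost of replacing $D$ by $D^{O(1)}$, we may assume that $g(0)$ is the identity. Up to a uniform error $e^{-D}$, the function $F$ is a sum of at most $\cL$ functions with vertical frequencies, whose moduli and Lipschitz norms are at most $\cL$.

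If horizontal characters $\eta_i$ of modulus at most $e^D$ satisfy $\|\eta_i\circ g\|_{C^\infty[Y]^2}\le e^D$, then $g=\sigma g'\rho$. Here $\sigma$ is $(\cL,Y)$-smooth, $g'$ is a polynomial sequence in $G'=\bigcap\ker\eta_i$, and $\rho$ is $\cL$-rational, with $\rho\Gamma$ periodic to a modulus at most $\cL$.

Complexities and Lipschitz norms remain at most $\cL$ under products, under translation by elements with coordinates at most $\cL$, and on passing to $G'$ and to $G'/G'_{(s)}$.
\end{enumerate}

\begin{lemma}\label{L5}
Let $\psi$ be a nilsequence on $\Z^2$ of step $s\ge1$ and size $D^{O(1)}$. Let $P$ be a grid of modulus $q\le\cL$, and suppose that $|\sum_{v\in P}\Phi(v)\psi(v)|\ge Y^2/\cL$. Then a statement of the same form holds for some grid and some nilsequence of step at most $s-1$.
\end{lemma}

\begin{proof}
By (N3) we may assume that $g(0)$ is the identity, that $|F|\le1$, and that $F$ has a vertical frequency $\xi$. If $\xi=0$ we pass to $G/G_{(s)}$ and are done. So let $\xi\ne0$.

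Apply Lemma \ref{L4} to $\mathbf 1_P\psi$, with $\epsilon=1/\cL$ and with $R\le\cL$ to be chosen. The points $u\in[Z]^2$ with $u\gamma,u\gamma'\in P$ are the points of one class modulo $q$ in a convex polygon. Tile this class by sets $u_0+q[N]^2$, where $qN$ is about $c'\epsilon^{10}Z$ and $c'$ is small. The tiles which cross the boundary of the polygon contain $O(qNZ)$ points. So for each $\gamma$ in \eqref{CS} there is a $u_0$, with $|u_0|\ll Y$, such that
\[\Big|\sum_{n\in[N]^2}\psi((u_0+qn)\gamma)\overline{\psi((u_0+qn)\gamma')}\Big|\gg\epsilon^{10}N^2.\]

The summand is a nilsequence on $G\times G$ with vertical frequency $(\xi,-\xi)$. Its size is $D^{O(1)}$, \emph{independently of $R$}. By (N2) we obtain horizontal characters $(\eta_i,\eta_i')$ of $G\times G$, and the number of possible lists of characters is at most a quantity $\cL$ independent of $R$. We can therefore choose $R\le\cL$ so large that one list serves for a set $\mathcal G$ of at least $R^{7/4}$ matrices $\gamma$.

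Put $G'=\bigcap\ker\eta_i$. Since $G'\times\{\mathrm{id}\}$ lies in the kernel of every $(\eta_i,\eta_i')$, the frequency $\xi$ vanishes on $G'_{(s)}$.

Call a real polynomial on $\Z^2$ \emph{major} if there is a positive integer $t\le\cL$ such that $\|t\alpha\|_{\R/\Z}\le\cL Y^{-j}$ for every coefficient $\alpha$ of a monomial of degree $j\ge1$. We claim that each polynomial $p=\eta_i\circ g$ is major.

We have $N\ge Y/\cL$. Substituting $n=(u-u_0)/q$ in the conclusion of (N2) shows that $p(u\gamma)+\eta_i'(g(u\gamma'))$ is a major polynomial in $u$ for each $\gamma\in\mathcal G$. Hence $p(u\gamma_1)-p(u\gamma_2)$ is major for all $\gamma_1,\gamma_2\in\mathcal G$.

On real forms $H$ of degree $j\ge1$, the maps $H\mapsto H(u\gamma_1)-H(u\gamma_2)$ have integer matrices with entries $O(R^j)$. Their common kernel is trivial. For otherwise the first rows of all the matrices in $\mathcal G$ would lie on a curve $H=\text{constant}$, which contains $O(R)$ points of $[0,R]^2\cap\Z^2$. Applying (F2) separately to rows with largest entry below and above $\sqrt R$ would then give $|\mathcal G|\ll R^{3/2}$, a contradiction.

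We can thus select $j+1$ independent rows from these integer matrices. Cramer's rule shows that the part of $p$ of degree $j$ is major, and the claim follows.

After multiplying each $\eta_i$ by a positive integer at most $\cL$, which does not change $G'$, we may apply the factorization $g=\sigma g'\rho$ of (N3). Divide $P$ into at most $\cL$ grids on each of which $\rho\Gamma$ is constant and $\sigma$ is nearly constant. On each of them we have, with error at most $\epsilon/2$,
\[\psi(v)\approx F\big(\sigma_0\rho_0\cdot\rho_0^{-1}g'(v)\rho_0\,\Gamma\big),\]
where $\sigma_0$ and $\rho_0$ have coordinates at most $\cL$. The sequence $\rho_0^{-1}g'\rho_0$ lies in the normal subgroup $G'$, and the function $y\mapsto F(\sigma_0\rho_0y)$ is invariant under $G'_{(s)}$. So the right side is a nilsequence of size $D^{O(1)}$ on a quotient of $G'/G'_{(s)}$, a group of step at most $s-1$. One of the grids gives the required correlation.
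\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By merging forms, and adding at most two, we may assume that the $\ell_j$ are primitive, are pairwise non-proportional, and include $v_1$ and $v_2$. Denote the sum in the theorem by $\Lambda(f_1,\ldots,f_m)$.

We first show that if $|\Lambda|\ge Y^2/\cL$ and $f_1$ is supported on $\ell_1([Y]^2)$, then
\begin{equation}\label{corr}
\Big|\sum_nf_1(n)\psi_1(n)\Big|\ge Y/\cL
\end{equation}
for a nilsequence $\psi_1$ of degree $2m$ and size $D^{O(1)}$ with $|\psi_1|\le1$.

Absorb the restriction to $[Y]^2$ into the functions of $v_1$ and $v_2$; this does not change $f_1$. Apply Lemma \ref{L4} to $\prod f_j\circ\ell_j$, with $R$ a large power of $1/\epsilon$. For only $O(R)$ matrices $\gamma\in\cS_R$ is $\ell_1(u\gamma)$ proportional to a given form in $u$, since these matrices lie on at most two lines. So we may choose $\gamma$ in \eqref{CS} such that $\ell_1(u\gamma)$ is not proportional to $u_1$, to $u_2$, or to any $\ell_j(u\gamma')$.

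The sum in \eqref{CS} is a sum over $\Z^2$ of a product of functions of $2m+2$ forms, two of which supply the restriction to $[Z]^2$. Take a prime $p$ comparable to a large constant multiple of $e^DRZ$. Then we may regard this as a sum over $(\Z/p\Z)^2$, and $\ell_1(u\gamma)$ remains non-proportional to each of the other forms. The generalized von Neumann inequality \cite[Appendix C]{GT} gives
\[\|f_1\|_{U^{2m+1}(\Z/p\Z)}\gg\epsilon^{10}Z^2/p^2\ge1/\cL.\]
Now (N1) gives \eqref{corr}.

Next suppose that $|\Lambda(f_1,\ldots,f_m)|\ge Y^2/\cL$, and put
\[\mathcal D(n)=\frac1Y\sum_{\substack{v\in[Y]^2\\ \ell_1(v)=n}}\Phi(v)\prod_{j\ge2}f_j(\ell_j(v)).\]
Then $|\mathcal D|\le1$, and $\Lambda(f,f_2,\ldots,f_m)=Y\sum f\mathcal D$ for every $f$. The Cauchy--Schwarz inequality shows that $\sum|\mathcal D|^2\ge Y/\cL$. Thus \eqref{corr} applies with $\overline{\mathcal D}$ in place of $f_1$, and it says that $|\Lambda(\overline{\psi_1},f_2,\ldots,f_m)|\ge Y^2/\cL$.

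Suppose that the theorem fails. In the way just described we replace $f_1,\ldots,f_m$ in turn by nilsequences. Their product, composed with the forms $\ell_j$, is a nilsequence on $\Z^2$ of size $D^{O(1)}$ and step at most $2m$. At most $2m$ applications of Lemma \ref{L5} reduce it to a constant. We obtain a grid $P$ of modulus at most $\cL$ with $|\sum_{v\in P}\Phi(v)|\ge Y^2/\cL$. If $C$ is large, this contradicts Lemma \ref{L3}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S3}

We will pass from variances to almost everywhere estimates by the following form of the G\'al--Koksma lemma.

\begin{lemma}[{\cite[Lemma 1.5]{Har}}]\label{L6}
Let $U_k\ge0$ be functions on $(0,1)$ with bounded means $\mu_k$, and let $\phi_k\ge\mu_k$. Suppose that $\sum_{k\in J}U_k$ has variance $O(\sum_{k\in J}\phi_k)$ for every finite interval $J$. Put $\Theta=2+\sum_{k\le K}\phi_k$. Then for every $\epsilon>0$ and almost every $x$,
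\[\sum_{k\le K}U_k(x)=\sum_{k\le K}\mu_k+O\big(\Theta^{1/2}(\log\Theta)^{3/2+\epsilon}\big).\]
\end{lemma}

The case in which $\sum\phi_k$ converges is trivial, since then $\sum U_k$ is integrable.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $U_k$ be the sum of $c(\beta)\chi_\beta$ over $2^k<h(\beta)\le2^{k+1}$. Let $V_{k,i}$ be the sum of $\chi_\beta$ over those $\beta$ in this range for which $2^i\le a_L<2^{i+1}$. The corresponding vectors $v$ satisfy $\min v\asymp2^{k-i}$ and $\max v\asymp2^k$. Hence $\int V_{k,i}\ll1$, and $V_{k,i}\ll2^i$ by (F1). It follows that $\|V_{k,i}\|_2\ll2^{i/2}$.

Therefore $\|U_k\|_2\ll1$. Moreover, the part $U_k^H$ of $U_k$ with $a_L\le H$ satisfies
\[U_k^H\ll H,\qquad \|U_k-U_k^H\|_2\ll H^{-\theta}.\]

Let $k<l$ and $H+1<2^l$. The function $U_k^H$ is constant on the Farey gaps of order $X=2^{k+1}$. Subtract its mean and divide by a constant multiple of $H$ to obtain a function $S$ as in Theorem \ref{T4}. Then $\int SU_l^H$ is the sum of $c(\beta)\Phi(v)/(v_1v_2)$ over the relevant $v\in[2^{l+1}]^2$.

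For these $v$ we have $\min v\ge2$ and $a_L=\lfloor(v_1+v_2)/\min v\rfloor$. Fix $a_L$ and the order of $v_1$ and $v_2$. The range of summation is then defined by boundedly many linear inequalities with coefficients $O(H)$. The weight is $O(H4^{-l})$ times a product of bounded functions of $v_1$, $v_2$ and $v_1+v_2$. So Theorem \ref{T4} applies, with $D\asymp(l-k)^{1/C}$ if $l-k$ is large, provided that $H$ is a small power of $e^D$. It gives
\[\cov(U_k,U_l)\ll H^{-\theta}+H^{O(1)}e^{-D}\ll\exp(-(l-k)^c)\]
for some $c>0$.

Lemma \ref{L6}, with constant $\phi_k$, proves the theorem when $Q$ is a power of $2$. The general case follows because the sum is increasing in $Q$ and $\int U_k\ll1$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S4}

We begin with the estimate that excludes clustering. It needs the following standard consequence of Selberg's theorem.

\begin{lemma}\label{L7}
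Let $\cP$ be the set of primitive vectors in $(\Z/N\Z)^2$. Let $\phi,\psi\ge0$ be functions on $\cP$, with $\phi$ supported on at most $\sigma|\cP|$ points. Then, uniformly in $N$ and $R\ge1$,
\[\sum_{\gamma\in\cS_R}\sum_{e\in\cP}\phi(e)\psi(e\gamma)\ll R^2(\sigma^{1/2}+R^{-1/2})\|\phi\|_2\|\psi\|_2.\]
\end{lemma}

\begin{proof}
Identify $\cP$ with $\Gamma_1(N)\backslash\SL_2(\Z)$. Fix a small neighbourhood $\mathcal O$ of the identity in $\SL_2(\R)$ whose translates by $\SL_2(\Z)$ are disjoint. Define $\tilde\phi$ on $\Gamma_1(N)\backslash\SL_2(\R)$ to be $\phi(e)$ on $e\mathcal O$ and zero elsewhere, and define $\tilde\psi$ likewise. By positivity our sum is
\[\ll\int_{\|h\|\le C_0R}\int\tilde\phi(y)\tilde\psi(yh)\,dy\,dh,\]
where $\|h\|$ is the Euclidean norm and $C_0$ is absolute.

The outer integral defines the operator of integration over hyperbolic discs of area $\asymp R^2$. By Selberg's bound $\lambda_1\ge3/16$ \cite{Se}, its norm on the orthogonal complement of the constants is $O(R^{3/2})$. The space has volume $\asymp|\cP|$, so the constants contribute
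\[\ll R^2\|\phi\|_1\|\psi\|_1/|\cP|\le R^2\sigma^{1/2}\|\phi\|_2\|\psi\|_2.\qedhere\]
\end{proof}

\begin{proposition}\label{P1}
Let $Y=TX$, where $2\le T\le X^{1/100}$, and let $(\log X)^{-4/3}\le\nu\le1/2$. Let $E$ be a set of primitive vectors in $(X,4X]^2$. For each $m\ge1$ let $A^{(m)},B^{(m)}\subseteq\N$. Let $E^*$ be the set of coprime pairs $(a,b)$ such that
\[a<b,\qquad Y<b\le2Y,\qquad (a,b)\in A^{(m)}\times B^{(m)}\ \text{ for }m=\lfloor b/a\rfloor.\]
If $|E|\le\nu X^2$ and $|E^*|\le\nu Y^2$, then for some absolute $c>0$,
\[\#\{(w,\gamma)\in E\times\cS:w\gamma\in E^*\}\ll\nu Y^2\exp\big(-(\log\min(T,1/\nu))^c\big).\]
\end{proposition}

\begin{proof}
Call the pairs $(w,\gamma)$ being counted \emph{hits}. They have $\gamma\in\cS_{2T}$, so there are $O(\nu Y^2)$ of them. By (F1), each vector is equal to $w\gamma$ for $O(1)$ hits.

Suppose that there are at least $\nu Y^2/K$ hits, where $K$ is large. We write $U\lesssim V$ for $U\le K^{O(1)}V$, and we let $\cK$ denote any quantity $\exp((\log K)^{O(1)})$. It suffices to prove that $\min(T,1/\nu)\le\cK$. So we assume that $T$ exceeds every quantity $\cK$ which occurs below, and we prove that $1/\nu\le\cK$. We will discard hits several times, always keeping $\gtrsim\nu Y^2$ of them.

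\smallskip
\emph{Step 1: restriction to a square.} Divide $(0,2Y]^2$ into half-open squares of side $\delta Y$, where $1/\delta$ is an integer comparable to a large multiple of $K^3$. By Lemma \ref{L2}, each square contains $w\gamma$ for $O(\delta^2\nu Y^2)$ hits. Only $O(\delta^{-5/3})$ squares meet the strip $a\le\delta^{1/3}Y$ or one of the lines $b=ma$ with $1\le m\le2\delta^{-1/3}$. Together they carry at most half of the hits.

So one of the other squares carries $\gtrsim\nu Y^2$ hits, and we keep only these. On this square $\lfloor b/a\rfloor$ is constant. Its intersection with $E^*$ is therefore the set of coprime pairs in a product $A\times B$.

Both coordinates of $w\gamma$ are now $\gtrsim Y$, so both columns of $\gamma$ have an entry $\gtrsim T$. By (F2), any one vector is a column of $\lesssim1$ of the matrices that occur.

The Szemer\'edi--Trotter theorem \cite{ST} bounds the number of incidences between $n$ points and $l$ lines by $O((nl)^{2/3}+n+l)$. It has the following consequence. Take $n$ vectors $w$, and for each $\gamma$ prescribe a coordinate and at most $h$ values for it. Then the number of hits with one of these $w$, for which that coordinate of $w\gamma$ takes a prescribed value, is
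\begin{equation}\label{ST}
\lesssim(nT^2h)^{2/3}+n+T^2h.
\end{equation}

\smallskip
\emph{Step 2: removal of the coprimality condition.} We will find $A'\subseteq A$ and $B'\subseteq B$ such that
\begin{equation}\label{prod}
|A'||B'|\lesssim\nu Y^2\quad\text{and}\quad w\gamma\in A'\times B'\text{ for }\gtrsim\nu Y^2\text{ hits}.
\end{equation}

Put $z=\frac1{10}\log X$ and $N=\prod_{p\le z}p\le X^{1/7}$. Let $\cP$ be as in Lemma \ref{L7}, so that $|\cP|\asymp N^2$. Let $A_s$ and $B_t$ be the parts of $A$ and $B$ in the classes $s$ and $t$ modulo $N$. For $e=(s,t)\in\cP$ put $\pi(e)=|A_s||B_t|$. We claim that
\begin{equation}\label{pisum}
\sum_{e\in\cP}\pi(e)\ll\nu Y^2.
\end{equation}

A pair counted on the left either lies in $E^*$ or has a common prime factor $p>z$. Primes $p>z^2$ account for $O(Y^2/z^2)$ pairs in all. For the others, put $L=Y/N$ and let $\omega(a)$ count the prime factors of $a$ in $(z,z^2]$. The sum of $\omega(a)^2$ over $a\le2Y$ in one class modulo $N$ is $O(L)$. Hence $\sum_{a\in A_s}\omega(a)\ll(L|A_s|)^{1/2}$. Each prime in $(z,z^2]$ divides $O(L/z)$ elements of $B_t$.

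We may also exchange the roles of $A_s$ and $B_t$. Taking the geometric mean of the two bounds, the number of pairs in $A_s\times B_t$ with a common prime factor in $(z,z^2]$ is at most
\[O\big(L^{3/2}z^{-1}\pi(e)^{1/4}\big)\le\tfrac12\pi(e)+O(L^2z^{-4/3}).\]
Since $z^{-4/3}\ll\nu$, summing over $e$ proves \eqref{pisum}.

Let $n(e)$ be the number of $w\in E$ in the class $e$, and put $\bar n=\nu X^2/N^2\ge X$. Let $1/\lambda$ and $M$ be large powers of $K$. We discard three kinds of hits, writing $e$ for the class of $w$.
\begin{enumerate}
\item[(a)] Those with $n(e)<\lambda\bar n$. There are $O(\lambda\nu Y^2)$ of these.

\item[(b)] The remaining ones with $\pi(e\gamma)<\lambda^3T^2n(e)$. For fixed $e$ and $\gamma$, one coordinate of $w\gamma$ lies in a set $A_s$ or $B_t$ with at most $\lambda^{3/2}Tn(e)^{1/2}$ elements. By \eqref{ST}, the class $e$ contributes $\lesssim\lambda T^2n(e)$ such hits. The total is $\lesssim\lambda\nu Y^2$, with an implied power of $K$ that does not depend on $\lambda$.

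\item[(c)] The remaining ones with $n(e)>M\bar n$. At most $N^2/M$ classes $e$ occur, and for these hits $n(e)\le\lambda^{-3/2}T^{-1}n(e)^{1/2}\pi(e\gamma)^{1/2}$. By Lemma \ref{L7} and \eqref{pisum}, their number is $O(\lambda^{-3/2}(M^{-1/2}+T^{-1/2})\nu Y^2)$.
\end{enumerate}
If we choose first $\lambda$ and then $M$, at least half of the hits survive.

Put $\bar\pi=\nu Y^2/N^2$. By (c), any one class modulo $N$ contains $w\gamma$ for $\ll T^2M\bar n\lesssim\bar\pi$ surviving hits. So $\gtrsim N^2$ classes $e$ receive $\gtrsim\bar\pi$ hits each, and these classes have $\pi(e)\gtrsim\bar\pi$. By \eqref{pisum}, at least half of them also have $\pi(e)\lesssim\bar\pi$. Call this last set of classes $\mathcal H$.

By the Cauchy--Schwarz inequality there is an $s_0$ such that $\gtrsim N^2$ pairs $(s,t)\in\mathcal H$ also satisfy $(s_0,t)\in\mathcal H$. For these pairs,
\[|A_s|\lesssim|A_{s_0}|,\qquad |B_t|\lesssim\bar\pi/|A_{s_0}|.\]
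The union $A'$ of these sets $A_s$ and the union $B'$ of these sets $B_t$ satisfy \eqref{prod}. We keep only the hits counted there.

\smallskip
\emph{Step 3: additive structure.} Put $n_0=\nu^{1/2}Y$. Applying \eqref{ST} to all of $E$ shows that $|A'|,|B'|\gtrsim n_0$. Hence $|A'|,|B'|\lesssim n_0$ by \eqref{prod}.

Remove from $A'\cup B'$ the elements which occur as a coordinate of $w\gamma$ for less than a proportion $1/(2|A'\cup B'|)$ of the hits. We obtain a set $\cC$ with $|\cC|\lesssim n_0$, each element of which occurs for $\gtrsim n_0$ hits. At least half of the hits have $w\gamma\in\cC^2$. Let $V$ be the set of these vectors $w\gamma$. Then $|V|\gtrsim n_0^2$, and so $|\cC|\gtrsim n_0$.

Put $Z=Y/T_0$, where $T_0$ is a large power of $K$. Then $Z\ge4X$. The ancestor $u\in\cW_Z$ of any $v\in V$ satisfies $I(u)\subseteq I(w)$ for some $w\in E$. Since $|I(u)|\ge Z^{-2}$, there are at most $\nu Z^2\le|V|/4$ such ancestors. By Lemma \ref{L1}, all but $|V|/4$ of the vectors $v$ have $\min u\gtrsim Z$. For these, $v=u\gamma$ where $\gamma$ has entries $\lesssim1$.

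Thus at least half of the $v\in V$ satisfy $v\tau\in V$ for some $\tau\in\SL_2(\Z)$, other than the identity, with entries $\lesssim1$ in absolute value. A single $\tau$ serves for $\gtrsim n_0^2$ vectors $v$. It takes a positive vector to a positive vector, so it has a column $(i,j)$ with $ij\ne0$. The equation $ia+jb=b'$ therefore has $\gtrsim n_0^2$ solutions in $\cC$. H\"older's inequality gives
\[n_0^2\lesssim\int_0^1|\widehat{\mathbf 1}_{\cC}|^3\le|\cC|^{1/2}\Big(\int_0^1|\widehat{\mathbf 1}_{\cC}|^4\Big)^{1/2}.\]
So $\cC$ has additive energy $\gtrsim|\cC|^3$.

By the Balog--Szemer\'edi--Gowers theorem \cite{TV}, there is a set $\cC_1\subseteq\cC$ with $|\cC_1|\gtrsim n_0$ and $|\cC_1+\cC_1|\lesssim|\cC_1|$. By Sanders's theorem \cite[Theorem 1.1]{Sa}, the set $2\cC_1-2\cC_1$ contains a proper symmetric generalized arithmetic progression $P$, of rank $(\log K)^{O(1)}$, with $|P|\ge n_0/\cK$. Pl\"unnecke's inequality gives $|P|\le|\cC_1+P|\lesssim n_0$. Hence some translate $c_0+P$ contains at least $n_0/\cK$ elements of $\cC$.

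For at least $\nu Y^2/\cK$ hits, then, a coordinate of $w\gamma$ lies in $c_0+P$. Recall that each vector is a column of $\lesssim1$ of our matrices. We obtain a set $E'\subseteq E$ with $|E'|\ge\nu X^2/\cK$ such that every $w\in E'$ satisfies
\begin{equation}\label{many}
iw_1+jw_2\in c_0+P\quad\text{for at least $T^2/\cK$ integer points }(i,j)\in[0,2T]^2.
\end{equation}

\smallskip
\emph{Step 4: the progression has only one long side.} Let $a$ be a coordinate of some $w\in E'$. Fix one of $i,j$ in \eqref{many} and take differences. We see that the symmetric set
\[U=\{u\in\Z:|u|\le2T,\ ua\in P+P\}\]
has at least $T/\cK$ elements. Put $d=\gcd U$ and $l=\max U$. Then $d\le\cK$ and $l/d\ge T/\cK$.

The Cayley graph of $d\Z/l\Z$ generated by $U$ is connected. It has at most $2T$ vertices and degree at least $T/\cK$, so its diameter is at most an integer $h\le\cK$. On adding at most $h+1$ copies of $\pm l$, we find that every multiple of $d$ in $[0,l]$ is a sum of at most $2h+1$ elements of $U$. Thus
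\[nda\in(4h+2)P\qquad(0\le n\le T_1),\]
where the integers $T_1\ge T/\cK$ and $h\le\cK$ can be chosen independently of $a$.

A symmetric progression of rank $k$ in $\Z$ is contained in a $2$-proper symmetric progression of rank at most $k$, whose size is larger by a factor at most $4^kk^{6k^2}$ \cite[Section 1]{TV2}. Hence $(4h+2)P$ lies in a progression
\[P'=\Big\{\sum n_iy_i:|n_i|\le L_i\Big\},\qquad |P'|\le\cK n_0,\]
of rank $(\log K)^{O(1)}$, for which the sums with $|n_i|\le2L_i$ are distinct. By induction on $n\le T_1$, the coordinates of $nda$ in $P'$ are $n$ times those of $da$. So the coordinates of $da$ satisfy $|n_i|\le L_i/T_1$.

Suppose that two or more of the $L_i$ are at least $T_1$. Then $da$, and hence $a$, can take at most $\cK n_0/T^2$ values. This gives $|E'|\le\cK\nu X^2/T^2$, and so $T\le\cK$, contrary to our assumption.

Since $a\ne0$, exactly one side, say $L_1$, is therefore at least $T_1$. Take any $w\in E'$. Then $y_1$ divides $dw_1$ and $d'w_2$ for some positive $d,d'\le\cK$. As $w$ is primitive, $|y_1|\le dd'\le\cK$. Consequently
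\[Y/\cK\le T_1dw_1/|y_1|\le L_1\le|P'|\le\cK\nu^{1/2}Y,\]
and $1/\nu\le\cK$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $2\le a<b$ be coprime. The fraction $a/b$ has exactly two finite continued fraction expansions. Reversing them shows that $(q_{n-1},q_n)=(a,b)$ for some $n$ precisely when $x\in I(b,a+b)\cup I(a+b,b)$.

Put $b_r=b$ and $b_{r-1}=a$, and apply the Euclidean algorithm:
\[b_{j-2}=b_j-m_jb_{j-1}\qquad(j=r,\ldots,1).\]
Let $W(a,b)=\prod_jf_j(b_j;m_1,\ldots,m_r)$ if the algorithm runs this far with $b_0\ge2$, and let $W(a,b)=0$ otherwise. The terms of $M_Q$ with $2^k<q_{n+r}\le2^{k+1}$ add up to
\begin{equation}\label{blocks}
U_k=\sum_{\substack{2\le a<b,\ (a,b)=1\\2^k<b\le2^{k+1}}}W(a,b)\big(\mathbf 1_{I(b,a+b)}+\mathbf 1_{I(a+b,b)}\big).
\end{equation}
Each of the two intervals has length $1/(b(a+b))$. Put $\mu_k=\int U_k$. Since $q_{n+2}\ge2q_n$, we have $0\le U_k\le2$. It is therefore enough to consider powers of $2$ for $Q$.

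Let $k<l$. We apply Theorem \ref{T4} with $S=(U_k-\mu_k)/2$, $X=2^{k+2}$ and $Y=2^{l+2}$. Then $\int SU_l$ is the sum of $W(a,b)\Phi(v)/(v_1v_2)$ over the pairs $(a,b)$ in $U_l$ and over $v=(b,a+b)$ and $v=(a+b,b)$.

First consider pairs with $m_j>H$ for some $j$. Given $m_{j+1},\ldots,m_r$, we have $b_j\le Y/(m_{j+1}\cdots m_r)$ and $b_{j-1}\le b_j/H$. So there are $O_r(Y^2/H)$ such pairs, and they contribute $O_r(1/H)$.

Now fix $m_1,\ldots,m_r\le H$. The $b_j$ are then linear forms in $v$ with coefficients $O_r(H^r)$. The pairs with these quotients and with $b_0\ge2$ are singled out by the inequalities $0<b_{-1}<b_0$. The remaining weight is $4^{-l}$ times a product of functions of linear forms, each bounded by $1$. By Theorem \ref{T4}, with $D\asymp(l-k)^{1/C}$ and with $H$ a small power of $e^D$, we obtain
\begin{equation}\label{far}
|\cov(U_k,U_l)|\ll_r H^{-1}+H^re^{-D}\ll_r\exp(-(l-k)^c)
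\end{equation}
for some $c=c(r)>0$.

Use \eqref{far} when $l-k>(\log(k+2))^{2/c}$, and use $\cov(U_k,U_l)\le2\mu_k$ otherwise. The hypothesis of Lemma \ref{L6} follows, with
\[\phi_k=\mu_k(\log(k+2))^{2/c}+k^{-2}.\]
This proves the first assertion of the theorem.

Now let $r=1$. We claim that for some $c'>0$,
\begin{equation}\label{near}
\cov(U_k,U_l)\le C'(\mu_k+\mu_l+k^{-4/3})\exp(-(l-k)^{c'})\qquad(k\le l),
\end{equation}
with $C'$ absolute. We prove this allowing different functions $f_0,f_1$ in the two blocks. By writing $f_j=\int_0^1\mathbf 1[f_j>t]\,dt$, we may then assume that they are all indicator functions.

Put $\nu=16(\mu_k+\mu_l+k^{-4/3})$. If $\nu>1/2$, or if $(l-k)^c\ge2\log(1/\nu)$, then \eqref{near} follows from \eqref{far}. It is trivial if $l-k\le1$. In the remaining case $l-k\ll(\log k)^{1/c}$. So we may assume that $k$ is large and that $T=2^{l-k}\le2^{k/100}$.

Take $X=2^k$ and $Y=2^l$. Let $E$ be the set of vectors whose intervals occur in $U_k$ with weight $1$. Let $E^*$ be the set of pairs $(a,b)$ which occur in $U_l$ with weight $1$. These sets satisfy the hypotheses of Proposition \ref{P1}.

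If $I(a+b,b)$ meets $I(w)$, where $w\in E$ and $(a,b)\in E^*$, then it is strictly contained in $I(w)$. In that case $w$ is an ancestor of $(a,b)$. The intervals $I(b,a+b)$ make an equal contribution, by the symmetry $x\mapsto1-x$. Hence
\[\cov(U_k,U_l)\le\int U_kU_l\le2Y^{-2}\,\#\{(w,\gamma)\in E\times\cS:w\gamma\in E^*\}.\]
Since $\log(1/\nu)>(l-k)^c/2$, Proposition \ref{P1} gives \eqref{near}.

By \eqref{near}, Lemma \ref{L6} applies with $\phi_k=\mu_k+k^{-4/3}$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Theorem \ref{T2} with $r=1$, $f_0=\mathbf 1_A$ and $f_1=\mathbf 1_B$. By \eqref{blocks}, the two definitions of $\Psi$ differ only in the terms with $a=1$, which contribute $O(1)$. At most two indices $n$ have $q_n=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Part (ii) follows from Theorem \ref{T1} and the prime number theorem, which gives
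\[\sum_{p<b,\ p\nmid b}\frac2{b(p+b)}\sim\frac{2\log2}{b\log b}.\]

For (i) we must show that $\Psi(Q)\asymp\log\log Q$. The upper bound follows from Landau's theorem on sums of two squares. For the lower bound, use the integers all of whose prime factors are congruent to $1$ modulo $4$. The number of these in $(y,2y]$ is asymptotic to a positive multiple of $y/\sqrt{\log y}$.

Among pairs of such integers in $(y,2y]$, the proportion with a common prime factor $p\le(\log y)^2$ is at most $\sum_{p\ge5}p^{-2}+o(1)<1$. Larger primes account for $O(y^2/(\log y)^2)$ pairs. So $\gg y^2/\log y$ pairs are coprime, and summing over dyadic values of $y$ completes the proof.
\end{proof}

\end{document}
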